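\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}

\begin{document}
\title{Torsion growth for modular forms of weight one}
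\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give lower bounds for the torsion in $H^1(X_1(n);\omega)$, which measures the failure of mod-$p$ modular forms of weight $1$ to lift to characteristic zero. Along a cofinal chain of levels its order exceeds $\exp(n^{3/2-o(1)})$. For each fixed prime $p$, its $p$-rank is at least a constant times $n$ on average, and at least $n^{1-o(1)}$ for almost all $n$ prime to $p$. For $\Gamma(n)$ the number of non-liftable forms can be as large as the index to the power $\frac56-o(1)$. We apply this to rings of integral modular forms. The proofs spread theta series through \'etale covers of $p$-power degree.
\end{abstract}

\maketitle

\section{Introduction}
Modular forms of weight at least $2$ behave well under reduction. If $\Gamma=\Gamma_1(n)$ or $\Gamma(n)$ with $n\geq5$ and $p\nmid n$, every such form over $\overline{\F}_p$ lifts to characteristic zero \cite{Kat73, Mei}. In weight $1$ this is false, and the defect is
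\[
t_p(\Gamma)=\dim M_1(\Gamma;\overline{\F}_p)-\dim M_1(\Gamma;\C).
\]
For $\Gamma=\Gamma_1(n)$ it is the $p$-rank of the finite group
\[
T(n)=H^1(X_1(n)_{\Z[1/n]};\omega)_{\mathrm{tors}}.
\]
Meier \cite{Mei} showed that the ring $M_*(\Gamma_1(n);\Z_{(p)})$ is Cohen--Macaulay, and splits into standard pieces over the ring of forms of level $1$, exactly when $T(n)$ has no $p$-torsion. The group $T(n)$ is also the torsion in $\pi_1$ of the spectrum $Tmf_1(n)$ of \cite{HL16}.

Little has been proven about the size of $T(n)$. The first non-liftable form is due to Mestre \cite{Edi06}, many more were computed by Buzzard \cite{Buz14} and Schaeffer \cite{Sch15}, and Calegari \cite{Cal18} proved that every prime $p$ occurs at some level. Schaeffer conjectured that $\log|T(n)|$ grows at least like the index of $\Gamma_1(n)$, that is, like $n^2$ \cite[Conjecture 1]{Sch15}.\footnote{He works with $\omega(-\mathrm{cusps})$. By Grothendieck duality the two torsion groups are dual to each other.} This is a coherent analogue of the conjecture of Bergeron and Venkatesh \cite{BV13}. Meier records the weaker expectation that $|T(n)|$ is at least exponential in $n$ \cite[Remark 3.14]{Mei}. We know of no lower bound in the literature beyond what oldforms provide, and these only give $n^{o(1)}$ for $\log|T(n)|$.

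Our first result shows that $T(n)$ can be much larger than exponential in $n$.

\begin{thm}\label{thm:A}
Let $\eps>0$. For every sufficiently large $N$ there are a squarefree $n\leq N$ and a prime $p\nmid n$ such that
\[
t_p(\Gamma_1(n))\geq N^{3/2-\eps}\qquad\text{and}\qquad t_p(\Gamma(n))\geq N^{5/2-\eps}.
\]
\end{thm}

This will be proven as Theorem \ref{thm:large}. The stated exponents use the recent preprint \cite{OAI26} on the prime factors of shifted primes. With Fouvry's theorem \cite{Fou85} in its place, the same proof gives the exponents $\frac76$ and $\frac{13}6$. Only Theorem \ref{thm:A} and Corollary \ref{cor:chain} depend on \cite{OAI26}.

For squarefree $n$ one has $\dim M_1(\Gamma_1(n);\C)\ll_\eps n^{1+\eps}$ (Proposition \ref{prop:complex}). So this bound has no analogue that is uniform in the characteristic, and at the levels of Theorem \ref{thm:A} the liftable forms make up a proportion of at most $n^{-1/2+2\eps}$ of $M_1(\Gamma_1(n);\overline{\F}_p)$.

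\begin{cor}\label{cor:chain}
There is a chain of levels $n_1\mid n_2\mid\cdots$, with every positive integer dividing some $n_j$, such that
\[
\log|T(n_j)|\geq[SL_2(\Z):\Gamma_1(n_j)]^{3/4-o(1)}\quad\text{and}\quad \max_{p\nmid n_j}t_p(\Gamma(n_j))\geq[SL_2(\Z):\Gamma(n_j)]^{5/6-o(1)}.
\]
\end{cor}

The exponent $\frac56$ also arises for the mod-$p$ homology of $p$-adic congruence towers of arithmetic hyperbolic $3$-manifolds \cite{CE11}. Such towers are not available in our setting, since the level has to be prime to $p$.

In Theorem \ref{thm:A} the levels are special and $p$ grows with them. For a fixed prime and typical levels we prove the following.

\begin{thm}\label{thm:B}
Fix a prime $p$ and let $n$ run over the levels prime to $p$.
\begin{enumerate}
\item We have $\sum_{n\leq N}t_p(\Gamma_1(n))\gg_p N^2$ for large $N$, and $t_p(\Gamma_1(n))/n$ is unbounded.
\item Let $a\geq1$ and $\eps>0$. For almost all $n$, the group $T(n)$ contains $(\Z/p^a)^r$ for some $r\geq n^{1-\eps}$, and $t_p(\Gamma(n))\geq n^{2-\eps}$.
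\end{enumerate}
\end{thm}

Thus exponential growth in $n$ holds on average, and it is already visible at every single prime. We do not prove it for each individual $n$, and Schaeffer's conjecture remains open.

Part (2) shows that the liftability hypothesis in \cite[Theorem 1.3]{Mei} almost never holds, and that it cannot be removed by allowing finitely many further summands.

\begin{cor}\label{cor:rings}
Fix a prime $p$ and a finite list of graded modules over $M_*(SL_2(\Z);\Z_{(p)})$. For almost all $n$ prime to $p$, the ring $M_*(\Gamma_1(n);\Z_{(p)})$ is not Cohen--Macaulay and is not a direct sum of shifts of modules from the list.
\end{cor}

The idea of the proofs is as follows. If $n$ has $m$ prime factors congruent to $1$ modulo $p$, a group $G\cong(\Z/p)^m$ of diamond operators acts freely on $X_1(n)$, under mild conditions. Since $\chi(\omega)\geq0$, each $G$-invariant form of weight $1$ forces about $p^{m-1}$ forms in characteristic $p$. In characteristic zero the theorem of Deligne and Serre leaves no room for most of them. For Theorem \ref{thm:A} we let the same primes serve twice. They define the cover, and they ramify in $\Q(\sqrt{-n})$, whose class group supplies $n^{1/2-o(1)}$ invariant theta series. If these primes are not much larger than $p$, then $p^{m-1}$ is close to $n$ and we obtain nearly $n^{3/2}$ forms.

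Several ingredients are borrowed. Presenting weight-$1$ cohomology by a square matrix over a group ring of diamond operators is the starting point of Calegari and Geraghty \cite{CG18}. Filtration arguments like that of Proposition \ref{prop:spread} are familiar from the homology of covers of $3$-manifolds \cite{Lac09, CE11}. Proposition \ref{prop:inert} adapts the classical proof that $(\Z/p)^2$ cannot act freely on a sphere, and the differential used there is an integral form of the derived Hecke operators of \cite{HV19}.

Section \ref{sec:background} collects background on modular curves. In Section \ref{sec:existence} we construct non-liftable forms at explicit levels, and in Section \ref{sec:growth} we deduce the growth theorems. Section \ref{sec:rings} treats rings of modular forms. Appendix \ref{app:primes} contains the two lemmas on primes that we use to find suitable levels.

\subsection*{Conventions}
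Levels $n$ are at least $5$ and prime to $p$. We write $\nu(n)$ for the number of prime divisors of $n$. The notation $e\,\|\,n$ means that $e\mid n$ and $\gcd(e,n/e)=1$; in this case we view $(\Z/e)^\times$ as a subgroup of $(\Z/n)^\times$. ``Almost all'' means outside a set of natural density zero. We set $k=\overline{\F}_p$, let $W$ be its ring of Witt vectors, and identify an algebraic closure of $W[\frac1p]$ with $\C$. This lets us reduce algebraic integers, and representations with finite image, modulo $p$.

\section{Background on modular curves}\label{sec:background}
The material in this section is standard or follows quickly from standard results. General references are \cite{DR73} and \cite[Section 2]{Mei}.

\subsection{Non-liftable forms}
For $\Gamma=\Gamma_1(n)$ or $\Gamma(n)$, let $X(\Gamma)$ be the compactified modular curve over $W$. For $\Gamma(n)$ we fix the value of the Weil pairing. Then $X(\Gamma)$ is a smooth projective curve with geometrically connected fibers, and $M_j(\Gamma;R)=H^0(X(\Gamma)_R;\omega^{\otimes j})$. The Kodaira--Spencer isomorphism $\omega^{\otimes2}\cong\Omega^1(\mathrm{cusps})$ shows that $\chi(\omega)$ is half the number of cusps. In particular, $\chi(\omega)\geq0$.

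Set $N_p(\Gamma)=H^1(X(\Gamma);\omega)[p]$. There is an exact sequence
\begin{equation}\label{eq:exact}
0\to M_1(\Gamma;W)/p\to M_1(\Gamma;k)\to N_p(\Gamma)\to0,
\end{equation}
so $\dim N_p(\Gamma)=t_p(\Gamma)$. By flat base change, the torsion submodule of $H^1(X_1(n);\omega)$ is $T(n)\otimes W$.

\begin{lemma}\label{lem:transfer}
If $p>b+1$, then $t_p(\Gamma_1(bn))\geq t_p(\Gamma_1(n))$ and $t_p(\Gamma(bn))\geq t_p(\Gamma(n))$.
\end{lemma}
\begin{proof}
In both cases the map of modular curves is finite and flat and pulls $\omega$ back to $\omega$. Every prime factor of its degree divides $\ell(\ell^2-1)$ for some prime $\ell\mid b$, so the degree is prime to $p$. The trace therefore splits the pullback on $H^1$.
\end{proof}

For squarefree $e$, we call a character $(\Z/e)^\times\to k^\times$ \emph{primitive} if it is nontrivial on $(\Z/q)^\times$ for every prime $q\mid e$.

\begin{lemma}\label{lem:principal}
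Let $e\,\|\,n$ be odd and squarefree. Let $V\subset N_p(\Gamma_1(n))$ be a subspace that is stable under the diamond operators from $(\Z/e)^\times$ and all of whose composition factors are primitive. Then $t_p(\Gamma(n))\geq4^{-\nu(e)}e\dim V$.
\end{lemma}
\begin{proof}
Write $U_e\subset SL_2(\Z/e)$ for the upper unipotent subgroup. For a finite-dimensional $k$-representation $R$ of $SL_2(\Z/e)$, let $\mu(R)$ be the number of primitive composition factors of $R^{U_e}$ under the diagonal torus. We claim that $\dim R\geq4^{-\nu(e)}e\,\mu(R)$.

Both sides are additive in exact sequences because $p\nmid|U_e|$, and they are multiplicative in exterior tensor products. So we may assume that $e=q$ is prime, $R$ is irreducible and $\mu(R)>0$. Then $R$ is a quotient of a representation induced from a character of the Borel subgroup, and the Bruhat decomposition gives $\mu(R)\leq\dim R^{U_q}\leq2$. The representation $R$ is nontrivial and the conjugates of $U_q$ generate $SL_2(\F_q)$. Hence a nontrivial character of $U_q$ occurs in $R$, and so do all $\frac{q-1}2$ characters in its orbit under the torus. Thus $\dim R\geq\frac{q+1}2\geq\frac q4\mu(R)$, as claimed.

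The curve $X_1(n)$ is the quotient of $X(n)$ by $U_n$, whose order is prime to $p$. Therefore $N_p(\Gamma_1(n))=N_p(\Gamma(n))^{U_n}$, and the diagonal torus acts on it by diamond operators. Now apply the claim to $R=N_p(\Gamma(n))^{U_{n/e}}$.
\end{proof}

\subsection{Diamond and Hecke operators}\label{sec:hecke}
\begin{lemma}\label{lem:free}
Let $Q\,\|\,n$ be squarefree with $n/Q\geq5$. Then $(\Z/Q)^\times$ acts freely on $X_1(n)$.
\end{lemma}
\begin{proof}
Suppose that $d\in(\Z/Q)^\times$ fixes a geometric point $(E,P)$. Then $\alpha(P)=dP$ for an automorphism $\alpha$ of $E$, and $\alpha$ fixes the point $QP$ of exact order $n/Q\geq5$. If $E$ is smooth, this forces $\alpha=1$ by \cite[Section 2.7]{KM85}, so $d=1$.

Otherwise $E$ is a N\'eron $c$-gon with smooth locus $\Z/c\times\mathbb{G}_m$, and $\alpha=\pm u_\zeta$, where $\zeta^c=1$ and $u_\zeta(i,x)=(i,\zeta^ix)$ \cite[II.1.10]{DR73}. A fixed point $(i,x)$ of $-u_\zeta$ has $2i=0$ and $x^2=\zeta^{-i}$, so it is killed by $4$. Thus $\alpha=u_\zeta$. For a prime $q\mid Q$, consider the point $\frac nqP=(i,x)$ of order $q$. If $i\neq0$, then $di=i$. If $i=0$, then $u_\zeta$ fixes this point. In both cases $d\equiv1\bmod q$.
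\end{proof}

The operators $T_\ell$ and $\langle\ell\rangle$ for primes $\ell\nmid np$ act on $H^0(X_1(n);\omega)\oplus H^1(X_1(n);\omega)$ and generate a finite commutative $W$-algebra $\mathbb{T}$. Each $H^i$ is the direct sum of its localizations $H^i_\mm$ at the maximal ideals $\mm$ of $\mathbb{T}$. We need two properties of this action; see \cite[Section 3.2]{CG18}.
\begin{enumerate}
\item[(H1)] For a group $G$ of diamond operators, the spectral sequence
\[H^i(G;H^j(X_1(n);\omega))\Rightarrow H^{i+j}_G(X_1(n);\omega)\]
is compatible with the Hecke operators.
\item[(H2)] The same systems of Hecke eigenvalues occur in $H^1(X_1(n)_\C;\omega)$ as in $S_1(\Gamma_1(n);\C)$, with the same multiplicities.
\end{enumerate}
For (H1), recall that $\ell T_\ell$ is the composite of a pullback, an isomorphism of line bundles and a trace map. All three are $G$-equivariant on the level of sheaves. For (H2), Serre duality identifies $H^1$ with the dual of $S_1$. In weight $1$ the transposes of $T_\ell$ and $\langle\ell\rangle$ are $\langle\ell\rangle^{-1}T_\ell$ and $\langle\ell\rangle^{-1}$, and the Atkin--Lehner operator $w_n$ conjugates these back to $T_\ell$ and $\langle\ell\rangle$.

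\subsection{Weight one over the complex numbers}\label{sec:complex}
We recall some facts from \cite{DS74, Ser77}. Every eigenform in $M_1(\Gamma_1(n);\C)$ has an associated representation $\rho\colon\Gal(\overline{\Q}/\Q)\to GL_2(\C)$ with finite image, whose determinant is the character of the form. It is irreducible exactly for cusp forms, and then its conductor is the level of the corresponding newform. In that case its projective image is $A_4$, $S_4$, $A_5$ or dihedral. In the dihedral case, $\rho=\Ind_K^\Q\psi$ for a character $\psi$ of a quadratic field $K$. The conductor is then $|d_K|\Nm(\ff_\psi)$, where $d_K$ is the discriminant of $K$ and $\ff_\psi$ is the conductor of $\psi$.

Conversely, every finite-order Hecke character $\psi$ of an imaginary quadratic field $K$ defines a theta series $\theta_\psi$. This is an eigenform of weight $1$ and level $|d_K|\Nm(\ff_\psi)$ with representation $\Ind_K^\Q\psi$. It determines $\psi$ up to replacing it by its conjugate $\psi^c$ under $\Gal(K/\Q)$.

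\begin{prop}\label{prop:complex}
For squarefree $n$ we have $\dim M_1(\Gamma_1(n);\C)\ll_\eps n^{1+\eps}$.
\end{prop}
\begin{proof}
We use repeatedly that $C^{\nu(n)}=n^{o(1)}$ for every constant $C$. The codimension of the cusp forms is bounded by the number of cusps, which is at most $2^{\nu(n)}n$. Each newform of level dividing $n$ contributes at most $2^{\nu(n)}$ to the dimension.

Consider first the newforms with projective image $A_4$, $S_4$ or $A_5$. Since the conductor is squarefree, inertia at a prime $q$ acts as $1\oplus\chi_q$, where $\chi$ is the character of the form. The order of $\chi_q$ is therefore the order of an element of the projective image, and $\chi^{60}=1$. There are at most $60^{\nu(n)}$ such $\chi$. For each of them, the valence formula bounds the dimension of the forms with character $\chi$ by $1+\frac1{12}[SL_2(\Z):\Gamma_0(n)]\leq n^{1+o(1)}$.

For the dihedral newforms, there are $n^{o(1)}$ pairs $(K,\ff)$ with $|d_K|\Nm(\ff)$ dividing $n$. The narrow ray class group of $K$ modulo $\ff$ has order at most $4h_K\Nm(\ff)\ll|d_K|\Nm(\ff)\leq n$.
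\end{proof}

\section{The existence of non-liftable forms}\label{sec:existence}

\subsection{Covers of $p$-power degree}
\begin{prop}\label{prop:spread}
Let $G=(\Z/p^a)^m$ act freely on a smooth projective curve $Y$ over $k$. Let $\LL$ be a $G$-equivariant line bundle on $Y$ with $\chi(\LL)\geq0$. Then
\[
\dim H^0(Y;\LL)\geq\frac{p^{a(m-1)}}{m}\dim H^0(Y;\LL)^G.
\]
\end{prop}
\begin{proof}
The map $Y\to X=Y/G$ is \'etale and $\LL$ descends to a line bundle $\LL_X$. Choose a reduced effective divisor $D_X$ on $X$ with $H^1(X;\LL_X(D_X))=0$ and let $D$ be its preimage. Then $H^0(Y;\LL)$ is the kernel of the restriction map
\[
\varphi\colon A=H^0(Y;\LL(D))\to B=H^0(D;\LL(D)|_D).
\]

The module $B$ is free over $\Lambda=k[G]$ because $D$ is a union of free orbits. The module $A$ embeds into its injective hull, which is free of rank $\dim A^G$. On the other hand,
\[
\dim A\geq\chi(\LL(D))=|G|\,\chi(\LL_X(D_X))=|G|\dim A^G.
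\]
So $A$ is free and $\dim A=\chi(\LL(D))$. In particular, $\dim A-\dim B=\chi(\LL)\geq0$.

The ring $\Lambda$ is local, with the augmentation ideal $I$ as its maximal ideal. By row and column operations, $\varphi$ is the direct sum of an isomorphism and a map $\varphi'\colon\Lambda^r\to\Lambda^s$ whose matrix has entries in $I$, and here $s\leq r$. As $I$ annihilates $\Lambda^G\cong k$, we have $r=\dim H^0(Y;\LL)^G$. For every $j$, the map $\varphi'$ sends $(I^j)^{\oplus r}$ into $(I^{j+1})^{\oplus s}$. Therefore
\[
\dim H^0(Y;\LL)=\dim\ker\varphi'\geq r\dim I^j/I^{j+1}.
\]
Finally, $\Lambda\cong k[y_1,\dots,y_m]/(y_1^{p^a},\dots,y_m^{p^a})$ has dimension $p^{am}$ and $I^{mp^a}=0$. Hence some $I^j/I^{j+1}$ has dimension at least $p^{a(m-1)}/m$.
\end{proof}

\subsection{Ramified primes}
Write $h(-n)$ for the class number of $\Q(\sqrt{-n})$.

\begin{thm}\label{thm:ramified}
Let $p$ be odd and let $n=n_0q_1\cdots q_m\equiv3\bmod4$ be squarefree, where $n_0\geq5$ and the $q_i$ are primes congruent to $1$ modulo $p^a$. Set $Q=q_1\cdots q_m$ and
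\[
d=\frac{h(-n)\,p^{a(m-1)}}{2m}-\dim M_1(\Gamma_1(n);\C).
\]
Then $t_p(\Gamma_1(n))\geq d$ and $t_p(\Gamma(n))\geq4^{-m}Qd$.
\end{thm}
\begin{proof}
Let $G\cong(\Z/p^a)^m$ be the $p^a$-torsion subgroup of $(\Z/Q)^\times$ and let $H$ be its $2$-Sylow subgroup. The Jacobi symbol $\lambda=(\frac{\cdot}{n})$ is trivial on $G$ and nontrivial on each $H\cap(\Z/q_i)^\times$. We denote $\lambda$-eigenspaces for $H$ by a superscript $\lambda$.

The theta series of the characters of the class group of $\Q(\sqrt{-n})$ have level $n$ and character $\lambda$, and they span a space of dimension at least $h(-n)/2$. So the $G$-invariants in $M_1(\Gamma_1(n);W)^\lambda$ have rank at least $h(-n)/2$. They form a saturated submodule of $M_1(\Gamma_1(n);W)$. By \eqref{eq:exact}, the $G$-invariants in $M_1(\Gamma_1(n);k)^\lambda$ thus have dimension at least $h(-n)/2$.

By Lemma \ref{lem:free}, $G\times H$ acts freely on $X_1(n)_k$. Hence $\pi\colon X_1(n)_k\to Y=X_1(n)_k/H$ is \'etale and $G$ acts freely on $Y$. The sheaf $\LL=(\pi_*\omega)^\lambda$ is a $G$-equivariant line bundle with $\pi^*\LL\cong\omega$, so $\chi(\LL)=\chi(\omega)/|H|\geq0$. Its space of sections is $M_1(\Gamma_1(n);k)^\lambda$. Proposition \ref{prop:spread} gives
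\[
\dim M_1(\Gamma_1(n);k)^\lambda\geq\frac{h(-n)\,p^{a(m-1)}}{2m}.
\]
By \eqref{eq:exact}, the space $V=N_p(\Gamma_1(n))^\lambda$ has dimension at least $d$. Its composition factors under $(\Z/Q)^\times$ restrict to $\lambda$ on $H$ and are therefore primitive. The second inequality follows from Lemma \ref{lem:principal}.
\end{proof}

\subsection{Inert primes}
The last theorem compares total dimensions, so it is only useful if $G$ is large. For small $G$ we work one maximal ideal at a time. In this subsection $p$ may be any prime.

\begin{defi}
A complex character of finite order is \emph{regular} if its reduction modulo $p$ has order greater than $5$. A prime $P\neq p$ is \emph{good} if the prime-to-$p$ part of $P-1$ is at least $40$.
\end{defi}

A cyclic group has at most $10$ elements of order at most $5$. So for a good prime $P$, at most a quarter of the characters of $(\Z/P)^\times$ fail to be regular. Hence there are at least $(P-1)/4$ regular characters of each parity.

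\begin{prop}\label{prop:inert}
Let $K$ be an imaginary quadratic field. Let $q_1\neq q_2$ be primes that are inert in $K$ and congruent to $1$ modulo $p^a$, and suppose that $q_1q_2\,\|\,n$ and $n/(q_1q_2)\geq5$. Let $\psi$ be a finite-order Hecke character of $K$ such that $|d_K|\Nm(\ff_\psi)$ divides $n$ and $\psi/\psi^c$ is regular. Let $\mm\subset\mathbb{T}$ be the maximal ideal defined by $\theta_\psi$ and let $r$ be the rank of $H^0_\mm$. Then $H^1_\mm$ contains $(W/p^a)^r$.
\end{prop}
\begin{proof}
Let $G\cong(\Z/p^a)^2$ be the $p^a$-torsion subgroup of $(\Z/q_1q_2)^\times$. We first show that $H^0_\mm$ consists of cusp forms and that $G$ acts trivially on it.

The reduction $\bar\rho$ of $\Ind_K^\Q\psi$ is irreducible. Its projective image $D$ is dihedral of order $2u$ with $u>5$, and the preimage of the rotation subgroup is $\Gal(\overline{\Q}/K)$. Let $\rho$ be the representation of an eigenform in $H^0_\mm\otimes\C$. By the theorems of Chebotarev and Brauer--Nesbitt, $\rho$ reduces to $\bar\rho$. So $\rho$ is irreducible and its projective image surjects onto $D$. The groups $A_4$, $S_4$ and $A_5$ have no element of order greater than $5$, and hence $\rho$ is induced from a character $\psi'$ of a quadratic field $K'$. The image of $\Gal(\overline{\Q}/K')$ in $D$ is abelian of index at most $2$, so it is the rotation subgroup. Thus $K'=K$.

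An inert prime occurs in $|d_K|\Nm(\ff_{\psi'})$ to an even power. As this number divides $n$, the representation $\rho$ is unramified at $q_1$ and $q_2$. So $\det\rho$ is trivial on $G$. Since $H^0_\mm$ is torsionfree and $H^0_\mm\otimes\C$ is spanned by eigenforms, this proves our claim. By (H2), the module $H^1_\mm$ then also has rank $r$.

By Lemma \ref{lem:free}, $G$ acts freely on $X_1(n)$. So $H^2_G(X_1(n);\omega)$ is the second cohomology of a line bundle on the curve $X_1(n)/G$ over $W$, and it vanishes. By (H1), the differential
\[
d_2\colon(H^1_\mm)^G\to H^2(G;H^0_\mm)\cong\Hom(G,W[\tfrac1p]/W)^{\oplus r}\cong(W/p^a)^{2r}
\]
is surjective. Writing $M$ for its source, we get $\dim p^{a-1}M/p^aM\geq2r$. The rank of $M$ is at most $r$, so its torsion submodule has at least $r$ cyclic summands of length at least $a$.
\end{proof}

Suppose that $\Psi$ is a set of characters as in the proposition, all for the same $K$, $n$, $q_1$ and $q_2$. Their theta series span a space of dimension at least $|\Psi|/2$. Summing over the corresponding maximal ideals, we obtain
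\begin{equation}\label{eq:psi}
(\Z/p^a)^r\subset T(n)\qquad\text{for some }r\geq|\Psi|/2.
\end{equation}

\begin{cor}\label{cor:explicit}
Let $\ell>3$ be a prime with $\ell\equiv3\bmod4$ and $\ell\mid n$. Let $q_1\neq q_2$ be primes with $q_1q_2\,\|\,n$ that are congruent to $1$ modulo $p^a$ and are non-residues modulo $\ell$. Let $e>1$ be squarefree with $e\,\|\,n$, and suppose that its prime factors are good and are nonzero quadratic residues modulo $\ell$. Then there is an $r\geq\frac12\,4^{-\nu(e)}\phi(e)$ with
\[
(\Z/p^a)^r\subset T(n)\qquad\text{and}\qquad t_p(\Gamma(n))\geq4^{-\nu(e)}er.
\]
\end{cor}
\begin{proof}
In $K=\Q(\sqrt{-\ell})$ the primes $q_i$ are inert and the primes $P\mid e$ split. Choose one prime $\PP$ above each such $P$ and let $\ff$ be their product, so that $(\OO_K/\ff)^\times=(\Z/e)^\times$. This group has at least $4^{-\nu(e)}\phi(e)$ even characters $\chi$ all of whose components $\chi_P$ are regular. As $\OO_K^\times=\{\pm1\}$, each of them extends to a character $\psi$ of the ray class group modulo $\ff$.

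The character $\psi^c$ is unramified at $\PP$. So on the inertia group at $\PP$, both $\psi/\psi^c$ and $\det\Ind_K^\Q\psi$ are given by $\chi_P^{\pm1}$. In particular $\psi/\psi^c$ is regular, and \eqref{eq:psi} gives the first claim. Moreover, the reduction of the character of $\theta_\psi$ is primitive on $(\Z/e)^\times$, and it is the only composition factor of the corresponding $H^1_\mm[p]$. The second claim follows by applying Lemma \ref{lem:principal} to the sum of these spaces.
\end{proof}

\begin{example}
Take $p=2$, $\ell=7$, $q_1=3$ and $q_2=5$. If $P\equiv1,2,4\bmod7$ is a prime and the odd part of $P-1$ is at least $40$, then $|T(105P)|\geq2^{(P-1)/8}$.
\end{example}

\section{The growth of the torsion}\label{sec:growth}

\subsection{Levels with large torsion}
Call $\vartheta\in(\frac12,1)$ \emph{admissible} if the primes $q$ for which $q-1$ has a prime factor greater than $q^\vartheta$ have positive lower density among all primes. Fouvry \cite{Fou85} proved that $\frac23$ is admissible. By \cite[Theorem 1.1]{OAI26}, the logarithms of the prime factors of $q-1$, divided by $\log(q-1)$, follow the Poisson--Dirichlet law with parameter $1$. In particular, the density in question is $\log(1/\vartheta)$, and every $\vartheta\in(\frac12,1)$ is admissible. The next theorem therefore implies Theorem \ref{thm:A}.

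\begin{thm}\label{thm:large}
Let $\vartheta$ be admissible and let $1<\alpha<\frac12+\vartheta$. For every sufficiently large $N$ there are a squarefree $n\leq N$ and a prime $p\nmid n$ with
\[
t_p(\Gamma_1(n))\geq N^\alpha\qquad\text{and}\qquad t_p(\Gamma(n))\geq N^{\alpha+1}.
\]
Moreover, $p\to\infty$ as $N\to\infty$.
\end{thm}
\begin{proof}
Fix $m$ so large that $\beta=\frac12+\vartheta(1-\frac1m)$ exceeds $\alpha$, and set $x=(N/7)^{1/m}$. Lemma \ref{lem:shifted} provides a prime $p>(x/\log x)^\vartheta$ and distinct primes $q_1,\dots,q_m\equiv1\bmod p$ between $x/\log x$ and $x$. Their product $Q$ is $N^{1-o(1)}$.

Choose $n_0\in\{5,7\}$ such that $n=n_0Q\equiv3\bmod4$. For large $N$, this $n\leq N$ is squarefree and prime to $p$. Siegel's theorem gives $h(-n)\geq N^{1/2-o(1)}$, so
\[
\frac{h(-n)\,p^{m-1}}{2m}\geq N^{\beta-o(1)}.
\]
Since $\beta>1$, Proposition \ref{prop:complex} shows that the number $d$ in Theorem \ref{thm:ramified}, taken with $a=1$, is also at least $N^{\beta-o(1)}$. That theorem now gives both inequalities.
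\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chain}]
Start with $n_1=5$. Given $n_{j-1}$, set $b=jn_{j-1}$. Apply Theorem \ref{thm:large} with $\alpha=\frac32-\frac1{2j}$ and with $N\geq b^j$ so large that $p>b+1$. Put $n_j=bn\leq N^{1+1/j}$. By Lemma \ref{lem:transfer}, we have $t_p(\Gamma_1(n_j))\geq N^\alpha$ and $t_p(\Gamma(n_j))\geq N^{\alpha+1}$. It remains to note that $\log|T(n_j)|\geq t_p(\Gamma_1(n_j))\log p$ and that the two indices are at most $n_j^2$ and $n_j^3$.
\end{proof}

\begin{remark}
Fix an odd prime $p$. One expects that for all $m$ and $\eps$ there are arbitrarily large $a$ with $m$ primes $q\equiv1\bmod p^a$ below $p^{a(1+\eps)}$. If so, Theorem \ref{thm:ramified} gives the exponents $\frac32$ and $\frac52$ for this single $p$, along a sequence of levels.
\end{remark}

\subsection{A fixed prime}
\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Fix a prime $\ell\equiv3\bmod4$ not dividing $3p$ and set $K=\Q(\sqrt{-\ell})$. By Dirichlet's theorem we can fix two inert primes $q_1,q_2\equiv1\bmod p$ and a good split prime $P_0$. Let $\PP_0$ be a prime above $P_0$. Let $e$ be a squarefree product of split primes other than $p$ and $P_0$, and set $n=\ell q_1q_2P_0e$.

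There are $2^{\nu(e)}$ ideals $\ff$ of norm $e$, and each $(\OO_K/\ff)^\times$ has $\prod_{P\mid e}(P-2)$ complex characters of conductor $\ff$. Multiply such a character by a regular character of $(\OO_K/\PP_0)^\times$ of the same parity, and extend the product to a Hecke character $\psi$ of conductor $\PP_0\ff$. These $\psi$ are pairwise distinct. Restricting to inertia at $\PP_0$ shows that $\psi/\psi^c$ is regular. By \eqref{eq:psi},
\[
t_p(\Gamma_1(n))\geq\tfrac12g(e),\qquad\text{where }g(e)=\prod_{P\mid e}2(P-2).
\]
The ratio $g(e)/e$ is unbounded. Moreover, $\sum_eg(e)e^{-1-s}$ is the product of $\zeta_K(s)$ with an Euler product that converges absolutely for $\mathrm{Re}(s)>\frac12$ and is positive at $s=1$. Hence $\sum_{e\leq x}g(e)\sim Cx^2$ for some $C>0$, and (1) follows.

(2) We may assume $\eps<1$. By Lemma \ref{lem:typical}, almost all $n$ satisfy the hypotheses of Corollary \ref{cor:explicit} with $e\geq n^{1-\eps/3}$. As $4^{\nu(e)}=e^{o(1)}$ and $\phi(e)=e^{1-o(1)}$, that corollary gives $r\geq e^{1-o(1)}$ and $t_p(\Gamma(n))\geq e^{2-o(1)}$.
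\end{proof}

\section{Consequences for rings of modular forms}\label{sec:rings}
\begin{proof}[Proof of Corollary \ref{cor:rings}]
Write $M(n)=M_*(\Gamma_1(n);\Z_{(p)})$. By \cite[Section 5.3]{Mei}, this ring is Cohen--Macaulay only if $t_p(\Gamma_1(n))=0$. The first claim therefore follows from Theorem \ref{thm:B}.

For the second, let $c_4$ and $\Delta$ be the usual forms of level $1$ and consider the additive functor
\[
F(B)=\mathrm{coker}\big(B[c_4^{-1}]\oplus B[\Delta^{-1}]\to B[(c_4\Delta)^{-1}]\big)
\]
on graded modules. The non-vanishing loci of $c_4$ and $\Delta$ form an affine cover of $X_1(n)_{\Z_{(p)}}$. Thus $F(M(n))=\bigoplus_{j\in\Z}H^1(X_1(n)_{\Z_{(p)}};\omega^{\otimes j})$. The summands with $j\neq1$ are torsionfree \cite[Proposition 2.14]{Mei}, so the torsion subgroup of $F(M(n))$ is the finite group $T(n)\otimes\Z_{(p)}$.

Remove from the list every module that has no shift occurring as a summand of any $M(n)$. For each remaining $B$, the torsion subgroup of $F(B)$ is finite. Let $p^{a-1}$ annihilate all of these groups. If $M(n)$ is a sum of shifts of modules from the list, then $T(n)$ has no element of order $p^a$. By Theorem \ref{thm:B}, such $n$ have density zero.
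\end{proof}

\appendix
\section{Two lemmas on primes}\label{app:primes}

\begin{lemma}\label{lem:shifted}
Let $\vartheta$ be admissible and $m\geq1$. For all large $x$ there are a prime $p>(x/\log x)^\vartheta$ and $m$ distinct primes $q\equiv1\bmod p$ with $x/\log x<q\leq x$.
\end{lemma}
\begin{proof}
For some $c>0$ and all large $x$, at least $cx/\log x$ primes $q\leq x$ have the form $q=sp+1$ with $p>q^\vartheta$ prime. Fix $S\geq4m/c$. For each $s\leq S$, Brun's sieve \cite{HR74} bounds the number of such $q$ by $O_s(x/\log^2x)$. The number of primes $q\leq x/\log x$ is also $O(x/\log^2x)$.

Discard these primes. At least $\frac c2x/\log x$ primes $q$ remain, and each of them has $(x/\log x)^\vartheta<p\leq x/S$. For large $x$ there are at most $2x/(S\log x)$ possible values of $p$. So one value occurs at least $cS/4\geq m$ times.
\end{proof}

\begin{lemma}\label{lem:typical}
Fix $p^a$ and $0<\eps<1$. For almost all $n$ there exist $\ell$, $q_1$, $q_2$ and $e$ as in Corollary \ref{cor:explicit} with $e\geq n^{1-\eps}$.
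\end{lemma}
\begin{proof}
Fix $0<\delta<\frac12$. We show that for large $N$ there are at most $7\delta N$ exceptions $n\leq N$. Set $\eta=\delta\eps$ and $J=\lfloor1/\eta\rfloor$. Write $n=se$, where $s$ collects the prime factors that are at most $N^\eta$.

\emph{The size of $e$.} By Mertens' theorem,
\[
\sum_{n\leq N}\log s\leq N\sum_{P\leq N^\eta}\frac{\log P}{P-1}\leq2\eta N\log N.
\]
So $s\leq N^{\eps/2}$ with at most $4\delta N$ exceptions, and then $e\geq n^{1-\eps}$ provided that $n\geq\sqrt N$. The primes other than $p$ that are not good have the form $1+up^i$ with $u<40$, so the sum of their reciprocals converges. Hence, with $o(N)$ further exceptions, $e$ is a product of $j$ distinct good primes, where $1\leq j\leq J$.

\emph{The choice of $\ell$.} Let $\kappa$ be an integer, to be chosen in terms of $\eta$ and $\delta$. The sum of the reciprocals of the primes $\ell\equiv3\bmod4$ with $\ell\nmid3p$ diverges. So there is a finite set $\mathcal{S}$ of such primes with the property that all but $\delta N$ integers $n\leq N$ have at least $\kappa$ prime factors in $\mathcal{S}$. Let $L$ be the product of the primes in $\mathcal{S}$. For large $N$, these prime factors of $n$ all divide $s$.

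Fix $j$, and fix an $s$ with at least $\kappa$ prime factors in $\mathcal{S}$. Call a tuple $(b_1,\dots,b_j)$ of units modulo $L$ \emph{bad} if for every $\ell\in\mathcal{S}$ dividing $s$ some $b_i$ is a non-residue modulo $\ell$. The proportion of bad tuples is at most $(1-2^{-J})^\kappa$. For large $N$, the prime number theorem in progressions gives
\[
\#\{P\leq y: P\equiv b\bmod L\}\leq\frac{2y}{\phi(L)\,\eta\log N}\quad(y\geq N^\eta),\qquad
\sum_{\substack{N^\eta<P\leq N\\P\equiv b\bmod L}}\frac1P\leq\frac{2\log(1/\eta)}{\phi(L)}.
\]
Consider the tuples of primes $P_i>N^\eta$ with $P_i\equiv b_i\bmod L$ and $P_1\cdots P_j\leq N/s$. Using the first bound for $P_j$ and the second for the other primes, we see that their number is at most
\[
\frac{C_\eta N}{\phi(L)^j\,s\log N},
\]
where $C_\eta$ depends only on $\eta$. Summing over the bad tuples, over $j\leq J$ and over $s\leq N$ gives at most $2JC_\eta(1-2^{-J})^\kappa N$. We choose $\kappa$ such that this is at most $\delta N$. For every remaining $n$ there is an $\ell\in\mathcal{S}$ dividing $n$ modulo which all prime factors of $e$ are quadratic residues.

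\emph{The choice of $q_1$ and $q_2$.} For each of the finitely many $\ell\in\mathcal{S}$, consider the primes that are congruent to $1$ modulo $p^a$ and are non-residues modulo $\ell$. By Dirichlet's theorem the sum of their reciprocals diverges. So all but $o(N)$ integers $n\leq N$ are exactly divisible by at least two of them.
\end{proof}

\end{document}
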